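\documentclass[12pt,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\gen}{\mathfrak g}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hor}{\mathcal H}

\begin{document}

\title{Local scale symmetry and black holes:\\ uniqueness without spherical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Abstract}
We study static black holes of gravity with local scale symmetry in which the scalar field has a pole, assuming no spatial symmetry. For $\lambda=0$, a black hole surrounded by a compact pole surface is gauge equivalent to the spherical solution recently discussed by Almatwi. A pole inside a static region requires $\lambda<0$. In this case we consider compact static regions, which continue across the pole and end only on horizons. A spherical pole surface allows no horizon at all. If there is one horizon on each side, of the same genus $\gen$ as the pole surface, then $\gen\ge2$ and the solution consists of two hyperbolic Kottler black holes with opposite masses. It is fixed by its two temperatures and a hyperbolic surface, and its entropies obey $S_++S_--\sqrt{S_+S_-}=4\pi(\gen-1)/|\lambda|$. No condition is imposed on the metric of the pole surface, on the masses, or on the temperatures.
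\\

{\bf Key words:} Local scale symmetry; Black hole uniqueness; Scalar field; Conformal infinity; Thermodynamics.

\section{Introduction}
A theory with local scale symmetry has no preferred unit of length. The simplest gravitational example is
\begin{equation}\label{action}
I=\int d^4x\sqrt{-g}\left(\frac1{12}\phi^2R+\frac12(\partial\phi)^2-\frac\lambda8\phi^4\right),
\end{equation}
which changes only by a boundary term under $g\to\Omega^2g$, $\phi\to\Omega^{-1}\phi$. We call two solutions \emph{gauge equivalent} if they differ by such a transformation and a diffeomorphism. Where $\phi$ is finite and nonzero, the field equations say that the invariant metric $\hat g=\phi^2g$ satisfies $\hat R_{\mu\nu}=\frac34\lambda\hat g_{\mu\nu}$, and the symmetry has no dynamical content \cite{JP}. Anything beyond general relativity must come from places where this description fails, such as the poles of $\phi$.

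In terms of $\sigma=1/\phi$, the field equations are regular at a pole:
\begin{equation}\label{field}
\nabla_\mu\nabla_\nu\sigma+\sigma L_{\mu\nu}+\varrho\, g_{\mu\nu}=0,\qquad
(\partial\sigma)^2+2\sigma\varrho=-\frac\lambda4 .
\end{equation}
Here $L_{\mu\nu}=\frac12(R_{\mu\nu}-\frac16Rg_{\mu\nu})$, and $\varrho$ is defined by the trace of the first equation. By a solution we mean a smooth pair $(g,\sigma)$ satisfying (\ref{field}), with $\sigma\not\equiv0$. These are the almost Einstein structures of \cite{Gover}. The pole surface $\sigma=0$ is the conformal infinity of $\hat g$, seen from both sides.

Almatwi \cite{Alm} solved the static spherical equations and obtained black holes with a pole at $r=R_\phi$. His family is the case $k=1$ of
\begin{equation}\label{family}
\begin{split}
&ds^2=-U\,dt^2+\frac{dr^2}{U}+r^2\gamma,\qquad \phi=\frac1{h(r-R_\phi)},\qquad U=\frac{r^2F(x)}{h^2R_\phi^2},\\
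&x=h\left(1-\frac{R_\phi}r\right),\qquad F(x)=-\frac\lambda4+kx^2-2\mu x^3 ,
\end{split}
\end{equation}
where $\gamma$ is a two-metric of constant curvature $k$. His mass parameter $M$ is defined by $U(2M)=0$. Taking $\Omega=1/r$ and $\tau=t/(hR_\phi)$ gives
\begin{equation}\label{normal}
ds^2=-F\,d\tau^2+\frac{dx^2}F+\gamma,\qquad \sigma=x .
\end{equation}
Thus $\hat g$ is the Kottler metric, with area radius $1/|x|$, mass $\mu$ for $x>0$, and mass $-\mu$ for $x<0$. These metrics are known from Weyl gravity \cite{Rie,MK,Klemm}. The scalar field and the relation to the Kottler metric appear in \cite{BV,Horne,HL}.
\\

\textit{Remark}: For $k=1$, $\lambda\le0$ and $\mu>0$, we have $F>0$ for all $x<0$. The invariant $\phi^{-4}C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}=48\mu^2x^6$ diverges as $x\to-\infty$. Continued as far as possible, these black holes therefore have a naked singularity on the far side of the pole.
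\\

This raises two questions. Does dropping spherical symmetry produce further black holes with a pole? And which black holes can be continued through the pole without a naked singularity? Theorem \ref{thm0} answers the first question for $\lambda=0$, by reducing it to Reiris's classification of static vacuum black holes \cite{Reiris}. Our main result, Theorem \ref{main}, answers the second for static regions with $\lambda\ne0$, under a hypothesis on the genus of the horizons.

The closest earlier results are the uniqueness theorems for static black holes with negative cosmological constant of Chru\'sciel and Simon \cite{CS}, Lee and Neves \cite{LN}, Borghini \cite{Bor}, and Harvie and Wang \cite{HW}. They concern one side of conformal infinity, and they assume that infinity has constant curvature. In genus at least two they also assume nonpositive mass, or that the slice is a graph in a Kottler space. Some boundary condition is unavoidable on one side alone, since deforming the boundary metric gives non-symmetric black holes \cite{ACD}. In Theorem \ref{main} the boundary metric is arbitrary, and regularity on both sides \emph{forces} it to have constant curvature. Our genus hypothesis is the one used in \cite{LN,Bor}.

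The proof follows the plan of \cite{CS}, in which a lower bound on the horizon area is played against a Penrose-type inequality. Two changes are needed. First, we continue their gradient estimate through the pole, using the equation for the optical scalar curvature of Hickling and Wiseman \cite{HiW}. The second horizon then takes the place of the boundary condition. Second, the two masses are opposite, so the inequality of \cite{LN}, which requires a nonpositive mass aspect, cannot serve on both sides. The anti-de Sitter inequality of \cite{OAI} concerns spherical infinity and does not apply either. We derive the estimate we need from Bray's monotonicity along isoperimetric surfaces \cite{Bray} (see also \cite{Amb}), applied to Gromov's soap bubbles \cite{Gromov}.

\section{Uniqueness of the black hole for $\lambda=0$}
A static solution on $\mathbb R\times X$ has the form
\begin{equation}\label{static}
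ds^2=-N^2dt^2+q,\qquad \partial_t\sigma=0 .
\end{equation}
Throughout, $X$ is a connected orientable three-manifold with compact boundary, and $q,N,\sigma$ are smooth up to the boundary. We assume $N>0$ in the interior, and $N=0$, $dN\ne0$, $\sigma\neq 0$ on $\partial X$. The components of $\partial X$ are the (nondegenerate) \emph{horizons}. Away from the poles we use the invariant quantities
\[
\hat q=\sigma^{-2}q,\qquad V=N/|\sigma| .
\]

When $\lambda=0$, a simple pole lies on a null hypersurface, by (\ref{field}). We say that a static solution with $\sigma>0$ is \emph{surrounded by a pole} if, outside a compact subset of $X$, it is the part $\sigma>0$ of a solution on $\mathbb R\times\Sigma\times(-\epsilon,\epsilon)$ with the following properties. The surface $\Sigma$ is closed and may be disconnected, $\sigma$ is the last coordinate, and $\partial_t$ extends to the generator $\xi$ of translations of the first factor, which is a Killing field. The region $2M<r<R_\phi$ of \cite{Alm} is of this kind, as one sees by writing (\ref{normal}) in Eddington--Finkelstein coordinates.

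\begin{theorem}\label{thm0}
Let $\lambda=0$. A static solution with at least one horizon which is surrounded by a pole is gauge equivalent to the region $2M<r<R_\phi$ of (\ref{family}) with $k=1$. In particular, there is only one horizon, and the horizon and $\Sigma$ are spheres.
\end{theorem}

\begin{proof}
We first compute the Gauss curvature $K$ of $\Sigma$. On $\sigma=0$ the vector $\xi$ is nonzero, causal and tangent to a null hypersurface, so $\xi=f\nabla\sigma$ with $f\ne0$. There a gauge transformation sends $\nabla\sigma$ to $\Omega^{-1}\nabla\sigma$. Using a $\xi$-invariant gauge transformation, and reversing $\xi$ if necessary, we can therefore arrange that $\xi=\nabla\sigma+\sigma Y$ near a given component of $\Sigma$, with $Y$ smooth.

Write $\sigma_\mu=\partial_\mu\sigma$. On $\sigma=0$, Killing's equation and (\ref{field}) give $\sigma_{(\mu}Y_{\nu)}=\varrho g_{\mu\nu}$. The left side has rank at most two, so $\varrho=0$ and $Y=0$ there. Put $\varrho=\sigma\varrho_1$ and $Y=\sigma Z$. At the next order, Killing's equation gives
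\[
L_{\mu\nu}=-\varrho_1g_{\mu\nu}+2\sigma_{(\mu}Z_{\nu)}\qquad\text{on }\sigma=0 .
\]
Since $\xi\cdot\nabla\sigma=0$, we have $g(\xi,\xi)=\sigma^2\,\xi\cdot Z$ and $(\partial\sigma)^2=-\sigma^2Z\cdot\nabla\sigma$. Hence $V^2=-\xi\cdot Z$ extends smoothly to the pole, where the second equation in (\ref{field}) gives $\varrho_1=-V^2/2$.

Let $e_1,e_2$ be an orthonormal frame on $\Sigma$. As $\nabla\nabla\sigma=0$ on $\sigma=0$, the second fundamental form of $\Sigma$ is proportional to the null vector $\xi$. The Gauss equation therefore reads $K=C_{1212}+L_{11}+L_{22}$. The integrability condition of (\ref{field}) is $C_{\mu\nu\rho\alpha}\nabla^\alpha\sigma=0$ on $\sigma=0$ \cite{Pen}. Since the Weyl tensor is trace-free, this implies $C_{1212}=0$. Thus
\begin{equation}\label{KV}
K=V^2\qquad\text{on }\Sigma .
\end{equation}

Now $(X,\hat q,V)$ solves the static vacuum equations. It is metrically complete, because $|d\ln\sigma|^2_{\hat q}=(\partial\sigma)^2$ is bounded near the pole. Reiris's theorem \cite{Reiris} states that an orientable, metrically complete static vacuum solution with nonempty compact boundary $\{V=0\}$ is a Schwarzschild exterior, a toroidal quotient of the Rindler wedge, or of Myers/Korotkin--Nicolai type. In the last two cases there is a single end, diffeomorphic to $T^2\times(0,\infty)$. Then $\Sigma$ is a torus, and (\ref{KV}) with the Gauss--Bonnet theorem gives $V\to0$ at the end. This is impossible for a positive harmonic function that vanishes on $\partial X$. So $\hat g$ is a Schwarzschild exterior, which is also the invariant metric of the region $2M<r<R_\phi$.
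\end{proof}

\section{Uniqueness of the black holes for $\lambda\ne0$}
We now take $X$ in (\ref{static}) to be compact, and assume that the pole set $\Sigma=\{\sigma=0\}$ is nonempty. We call this a \emph{compact static solution with a pole}. Compactness expresses the absence of naked singularities: the static region ends only on horizons.

It is convenient to use the optical gauge,
\[
\bar q=N^{-2}q,\qquad u=\sigma/N .
\]
The metric $\bar q$ is complete in the interior of $X$, and $u\to\pm\infty$ at the horizons. The $tt$ component of (\ref{field}) gives $\varrho=uR/12$, and the remaining equations become
\begin{equation}\label{optical}
\nabla^2u=-\tfrac12u\,\Ric,\qquad |\nabla u|^2+\tfrac16u^2R=-\tfrac14\lambda .
\end{equation}
Here $\nabla^2$ is the Hessian and all quantities refer to $\bar q$. At a pole, $|\nabla u|^2=-\lambda/4$, so $\lambda\le0$. If $\lambda=0$, then $u$ and $du$ vanish at a point, and the first equation, restricted to geodesics, gives $u\equiv0$. Hence $\lambda<0$, and $\Sigma$ is a closed surface, totally geodesic for $\bar q$. Multiplying $\phi$ by a constant, we set $\lambda=-4$.

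The model solutions are given by (\ref{normal}) on a closed surface with $k=-1$:
\begin{equation}\label{model}
\begin{split}
&ds^2=-c^2F\,dt^2+\frac{dx^2}F+\gamma,\qquad \sigma=x,\qquad -\frac1{\rho_-}\le x\le\frac1{\rho_+},\\
&F=1-x^2-2\mu x^3=(1-\rho_+x)(1+\rho_-x)\bigl(1+(\rho_+-\rho_-)x\bigr).
\end{split}
\end{equation}
Here $c>0$, and the horizon radii $\rho_\pm>0$ satisfy
\begin{equation}\label{radii}
\rho_+^2-\rho_+\rho_-+\rho_-^2=1,\qquad z:=\frac{\rho_+}{\rho_-}\in\left(\tfrac12,2\right),\qquad \rho_\pm^3-\rho_\pm=\pm2\mu .
\end{equation}
We have $3\rho_\pm^2-1=(2\rho_\pm-\rho_\mp)(\rho_++\rho_-)>0$, and therefore $|\mu|<1/\sqrt{27}$. For $h>1/\rho_+$ these solutions take the form (\ref{family}), with one horizon on each side of $r=R_\phi$.

The surface gravity $\kappa=|dN|_q$ is gauge invariant and constant on each horizon. For (\ref{model}),
\begin{equation}\label{kappa}
\kappa_\pm=c\,\frac{3\rho_\pm^2-1}{2\rho_\pm},\qquad \frac{\kappa_+}{\kappa_-}=\frac{2z-1}{z(2-z)} .
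\end{equation}
The last expression increases strictly from $0$ to $\infty$ on $(\frac12,2)$. Thus every pair $\kappa_\pm>0$ determines exactly one choice of $c,\mu,\rho_\pm$.

\begin{theorem}\label{main}
A compact static solution with a pole has $\lambda<0$. Its pole surface $\Sigma$ is connected, of some genus $\gen$, and divides $X$ into two connected sides $X_\pm=\{\pm\sigma\ge0\}$. Every horizon has genus at most $\gen$. Moreover:
\begin{enumerate}
\item[(a)] $\gen=0$ if and only if there is no horizon. In that case the solution is gauge equivalent to the Einstein static universe, with the pole on the equator.
\item[(b)] Suppose that each side contains a horizon, and that on each side the largest surface gravity $\kappa_\pm$ is attained on a horizon $\Hor_\pm$ of genus $\gen$. Then $\gen\ge2$, and there are no other horizons. With the normalization $\lambda=-4$, the solution is gauge equivalent to (\ref{model}) for some hyperbolic metric $\gamma$, with parameters given by (\ref{kappa}).
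\end{enumerate}
\end{theorem}

The proof uses three lemmas, which are established in the appendices. In their statements, areas $|\cdot|$ and curvatures refer to $\hat q$. This metric satisfies, on each side,
\begin{equation}\label{einstein}
\hat\nabla^2V=V(\widehat{\Ric}+3\hat q),\qquad \hat\Delta V=3V,\qquad \hat R=-6 .
\end{equation}
In particular the horizons are totally geodesic.

Let $D\subset X_\pm\setminus\Sigma$ be a compact connected smooth domain with $X_\pm\setminus D$ connected. Suppose that $D$ is a neighbourhood of a horizon $\Hor$, and of every other horizon that it meets. We then say that $\Gamma=\partial D\setminus\partial X$ \emph{encloses} $\Hor$.

\begin{lemma}\label{top}
The sets $\Sigma$, $X_+$ and $X_-$ are connected. A surface enclosing a horizon is connected, and its genus is at least that of the horizon.
\end{lemma}

\begin{lemma}\label{comp}
Suppose that each side contains a horizon. Let $\Hor_\pm$ be horizons with the largest surface gravities $\kappa_\pm$ on the two sides, and define $\rho_\pm$ by (\ref{radii}) and (\ref{kappa}). Then:
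\begin{enumerate}
\item[(i)] every surface enclosing $\Hor_\pm$ has area at least $|\Hor_\pm|$;
\item[(ii)] either the solution is gauge equivalent to (\ref{model}), or the Gauss curvature satisfies $K>-\rho_\pm^{-2}$ everywhere on $\Hor_\pm$, for both signs.
\end{enumerate}
\end{lemma}

To state the third lemma we need the mass. Choose a metric $\gamma_0$ of constant curvature $K_0\in\{1,0,-1\}$ in the conformal class of $q|_\Sigma$, and let $|\Sigma|_0$ be its area. As in \cite{GL}, put $s=e^w\sigma$ and solve $|d\sigma+\sigma\,dw|_q^2=1$ with $e^{2w}q|_\Sigma=\gamma_0$. Since $|d\sigma|_q=1$ on $\Sigma$, dividing by $\sigma$ gives a smooth noncharacteristic equation. Its solution is smooth on a two-sided neighbourhood of $\Sigma$, where
\begin{equation}\label{exp}
\hat q=s^{-2}(ds^2+\gamma_s),\qquad \gamma_s=\gamma_0+s^2\gamma_2+s^3\gamma_3+O(s^4),\qquad \tr\gamma_2=-K_0 .
\end{equation}
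Traces are taken with $\gamma_0$. To verify (\ref{exp}), let $\tilde R$ be the scalar curvature of $ds^2+\gamma_s$. The equation $\hat R=-6$ is equivalent to $\frac12\tr_{\gamma_s}\partial_s\gamma_s=-\frac14s\tilde R$. At order zero this makes the linear term of $\gamma_s$ trace-free, and so this term vanishes, because $\Sigma$ is umbilic. At first order, $\tilde R|_{s=0}=2K_0-2\tr\gamma_2$ gives $\tr\gamma_2=-K_0$.

We define
\begin{equation}\label{mass}
m=\frac3{4|\Sigma|_0}\int_\Sigma\tr\gamma_3\,dA_{\gamma_0}.
\end{equation}
The same expansion holds for both signs of $s$, so the mass of $X_\pm$ is $\pm m$.

\begin{lemma}\label{pen}
Let $\gen\ge1$ and $d=4\pi(\gen-1)$. Let $\Hor\subset X_\pm$ be a horizon of genus $\gen$ and area $A\ge d/3$, such that every surface enclosing it has area at least $A$. Then
\[
\pm2m\,|\Sigma|_0^{3/2}\ge\sqrt A\,(A-d).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
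The preliminary statements follow from (\ref{optical}) and Lemma \ref{top}, since a surface parallel to $\Sigma$ encloses every horizon on its side.

(a) Suppose there is no horizon. Integrating equation (\ref{P}) of Appendix \ref{appB} over $X$ shows that $\bar q$ is Einstein. By (\ref{optical}), $R>0$ at a critical point of $u$, and $\nabla^2u=-\frac16Ru\,\bar q$. Obata's theorem \cite{Obata} shows that $(X,\bar q)$ is a round sphere and $\Sigma$ is an equator.

Conversely, let $\gen=0$. We use the positive mass theorem \cite[Theorem 4.1]{CH}: a complete boundaryless $C^2$ spin three-manifold with scalar curvature at least $-6$ and an asymptotically hyperbolic end has nonnegative energy, and the energy vanishes only for hyperbolic space. Decay of order greater than $3/2$, with one derivative, suffices when the scalar curvature equals $-6$.

By (\ref{exp}), $\hat q$ differs from the hyperbolic metric $s^{-2}(ds^2+(1-s^2/4)^2\gamma_0)$ by a tangential tensor of size $O(s^2)$, whose trace is $s^3\tr\gamma_3+O(s^4)$. The mass integral of \cite{CH} therefore gives the energy $\pm16\pi m$ on $X_\pm$. Apply the theorem to each side, after doubling it across its horizons if it has any. The double is $C^2$ because the horizons are totally geodesic. Both energies are nonnegative, so both vanish, and both manifolds are hyperbolic space. A double would have two ends, so there is no horizon.

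(b) By (a), $\gen\ge1$. Suppose that the solution is not gauge equivalent to (\ref{model}), and put $A_\pm=|\Hor_\pm|$. Lemma \ref{comp}(ii) and the Gauss--Bonnet theorem give
\[
A_\pm>d\rho_\pm^2\ge d/3 .
\]
By Lemma \ref{comp}(i), Lemma \ref{pen} applies on both sides. The function $\sqrt A(A-d)$ is strictly increasing for $A\ge d/3$. Adding the two inequalities and using (\ref{radii}), we obtain
\[
0\ge\sum_\pm\sqrt{A_\pm}\,(A_\pm-d)>d^{3/2}\sum_\pm(\rho_\pm^3-\rho_\pm)=0 .
\]
This is a contradiction, also when $d=0$. Hence the solution is (\ref{model}), and $\gen\ge2$.
\end{proof}

\section{Thermodynamics of the black holes}
We use the temperature $T=\kappa/2\pi$ and the Wald entropy, normalized as in \cite{Alm}: $S=\frac14\int\phi^2dA$. This is one quarter of the horizon area in $\hat q$.

For $\lambda=0$, Theorem \ref{thm0} leaves a single invariant parameter, the Schwarzschild mass $\mu$. We choose the sign of $h$ so that $x>0$ on the horizon. Then $F(x)=0$ at $r=2M$ gives
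\[
\mu=\frac M{|h|(R_\phi-2M)},\qquad S=4\pi\mu^2,\qquad T=\frac1{8\pi|h|R_\phi\,\mu}.
\]
These agree with the entropy and temperature of \cite{Alm}, and now hold for every black hole in Theorem \ref{thm0}, up to the normalization of $t$. The effective mass of \cite{Alm} is $|h|R_\phi\mu$, that is, $\mu$ times a factor which only normalizes $t$. A change of $R_\phi$ at fixed $\mu$ is a gauge transformation.

For $\lambda<0$, consider any solution satisfying the hypotheses of Theorem \ref{main}(b). Restoring $\lambda$ gives $S_\pm=4\pi(\gen-1)\rho_\pm^2/|\lambda|$. Equations (\ref{radii}) and (\ref{kappa}) then yield
\begin{equation}\label{thermo}
\begin{split}
&S_++S_--\sqrt{S_+S_-}=\frac{4\pi(\gen-1)}{|\lambda|},\\
&\frac{T_+}{T_-}=\frac{2z-1}{z(2-z)},\qquad z=\sqrt{\frac{S_+}{S_-}}\in\left(\tfrac12,2\right).
\end{split}
\end{equation}
So the genus and the ratio of the temperatures fix both entropies, and neither entropy reaches four times the other. Differentiating $\sum_\pm(\rho_\pm^3-\rho_\pm)=0$ gives the first law
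\[
T_+\,dS_++T_-\,dS_-=0 .
\]
Thermal equilibrium, $T_+=T_-$, holds exactly when $\mu=0$, that is, when the solution is locally conformally flat.

\section{Summary}
We have studied static black holes with a pole of the scalar field without assuming spatial symmetry. For $\lambda=0$, the spherical black hole of \cite{Alm} is the only one surrounded by a pole. For $\lambda>0$, no pole lies in a static region. For $\lambda<0$, a compact static region cannot contain both a spherical pole surface and a horizon. When the hottest horizon on each side has the genus of the pole surface, the solutions are exactly the pairs (\ref{model}), labelled by two temperatures and a closed hyperbolic surface.

We have not removed this genus hypothesis. Solutions with $\gen\ge1$ in which one side has no horizon, or only hottest horizons of smaller genus, are neither constructed nor excluded. Degenerate horizons at which $\phi$ is finite, and pole surfaces that cross a horizon, are also outside our assumptions.
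\\

{\bf Data availability} The work is analytical and involves no data.

\appendix
\section{Appendix: Topology of the static region}\label{appA}
We prove Lemma \ref{top}. It is a static form of topological censorship \cite{GSWW}; the connectedness of infinity is also proved in \cite{CS}.

Let $X'$ be the closure of a component of $X\setminus\Sigma$. Call a path in $X'$ with endpoints on $\Sigma$ \emph{essential} if it cannot be deformed into $\Sigma$ with its endpoints staying on $\Sigma$. Suppose such a path exists. Since $\bar q$ is complete and $\Sigma$ is compact, there is a shortest one, $\alpha$. It meets $\Sigma$ only at its ends, for otherwise one of its parts would be essential and shorter. So it is a geodesic orthogonal to $\Sigma$.

As $\Sigma$ is totally geodesic, the second variation in two parallel normal directions gives
\[
\int_\alpha\left(2f'^2-\Ric(\dot\alpha,\dot\alpha)f^2\right)\ge0
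\]
for all functions $f$, with no boundary condition. By (\ref{optical}), $y=u\circ\alpha$ solves $2y''+\Ric(\dot\alpha,\dot\alpha)y=0$ and vanishes at both ends. The integral is therefore zero for $f=y$. Thus $y$ is a minimizer and satisfies the natural boundary condition $y'=0$. This contradicts $|\nabla u|=1$ on $\Sigma$.

So there is no essential path. Hence $X'$ meets exactly one component of $\Sigma$, whose fundamental group maps onto that of $X'$. Since $X$ is connected and $\sigma$ changes sign across $\Sigma$, the sets $\Sigma$ and $X_\pm$ are connected. Moreover, the restriction $H^1(X_\pm)\to H^1(\Sigma)$ in real cohomology is injective.

Let $\Gamma$ enclose $\Hor\subset X_+$. If $\Gamma$ were disconnected, a loop running through $D$ and returning through its complement would cross one component of $\Gamma$ exactly once. The class dual to this component would be nonzero in $H^1(X_+)$ but zero on $\Sigma$, which is impossible.

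Finally, let $B$ be the union of the horizons in $X_+$. By Poincar\'e duality, the image $\mathcal I$ of $H^1(X_+)$ in $H^1(\Sigma)\oplus H^1(B)$ is its own annihilator for the intersection form. If $\beta\in H^1(B)$ annihilates the projection of $\mathcal I$ to $H^1(B)$, then $(0,\beta)\in\mathcal I$, and injectivity gives $\beta=0$. Hence $H^1(X_+)\to H^1(B)$ is onto. Choose closed one-forms $\alpha_i$ on $X_+$ which give a basis of $H^1(\Hor)$ and are exact on the other horizons. By Stokes' theorem, $\int_\Gamma\alpha_i\wedge\alpha_j=\int_\Hor\alpha_i\wedge\alpha_j$ with suitable orientations. This matrix is nondegenerate, so the genus of $\Gamma$ is at least that of $\Hor$. The same argument applies to $X_-$. \qed

\section{Appendix: Comparison with the model across the pole}\label{appB}
We prove Lemma \ref{comp}. Unhatted derivatives and curvatures refer to $\bar q$.

\paragraph{The basic inequality.}
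Put $P=-R/6$ and $E=\Ric+2P\bar q$. Equations (\ref{optical}) become
\[
|\nabla u|^2=1+u^2P,\qquad \nabla^2u=u\left(P\bar q-\tfrac12E\right),\qquad \Delta u=3uP .
\]
Differentiating the first equation gives $E(\nabla u)=-u\nabla P$. Taking the divergence and using the Bianchi identity $\dv E=-dP$, we recover the identity of \cite{HiW},
\begin{equation}\label{P}
\Delta P=\tfrac12|E|^2 .
\end{equation}
By continuity both relations hold also on $\Sigma$. A trace-free symmetric tensor in three dimensions satisfies $|E|^2\ge\frac32|E(\nu)|^2$ for every unit vector $\nu$. Hence, where $\nabla u\ne0$,
\begin{equation}\label{kato}
\Delta P\ge\frac{3u^2|\nabla P|^2}{4|\nabla u|^2}.
\end{equation}
Away from $\Sigma$ we have $u=\pm1/V$ and $P=|dV|^2_{\hat q}-V^2$. So $P$ is continuous on all of $X$, and equals $\kappa^2$ on each horizon.

For the model (\ref{model}),
\[
u=\frac x{c\sqrt F},\qquad \frac{du}{dx}=\frac{1+\mu x^3}{cF^{3/2}},\qquad P=c^2(1+4\mu x+\mu^2x^4).
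\]
Since $|x|<\sqrt3$ and $|\mu|<1/\sqrt{27}$, we have $1+\mu x^3>0$. So $u$ is a coordinate on the model and $P=p_c(u)$, where $p_c$ is continuous on $[-\infty,\infty]$ and $1+u^2p_c>0$. With $y=-\mu x$ we have $|y|<1/3$, and
\[
p_c/c^2\ge1-4y+27y^4=(1-3y)^2(1+2y+3y^2)>0 .
\]
In the model both sides of (\ref{kato}) equal $12c^4\mu^2x^2F^2$. Thus $p=p_c$ satisfies
\[
(1+u^2p)p''+3upp'=\tfrac34u^2p'^2 .
\]

On the given solution, set $Z=P-p(u)$. Subtracting the last equation from (\ref{kato}), and dropping a nonnegative multiple of $|\nabla Z|^2$, gives
\begin{equation}\label{Z}
\Delta Z-\frac{3u^2p'}{2|\nabla u|^2}\langle\nabla u,\nabla Z\rangle+e\,Z\ge0,\qquad e=u^2p''+3up' ,
\end{equation}
wherever $\nabla u\ne0$. The coefficients are smooth across $\Sigma$. At an interior zero of $Z$ we have $|\nabla u|^2=1+u^2p>0$. If $Z\le0$ on $X$, we may replace $e$ by $-|e|$ in (\ref{Z}), and the strong maximum principle shows that the interior zeros form an open set. Therefore
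\begin{equation}\label{dich}
Z\le0\quad\Longrightarrow\quad Z\equiv0,\ \text{ or }\ Z<0\text{ in the interior of }X .
\end{equation}

\paragraph{The gradient estimate.}
Fix $c$ and $\mu$ by (\ref{kappa}). We vary the first parameter, keeping $\mu$ fixed. Since $p_b(u)=b^2p_1(bu)$ and $p_1$ has a positive minimum, $P<p_b(u)$ on $X$ for all large $b$. Let $b_*$ be the infimum of those $b\ge c$ such that $P\le p_{b'}(u)$ for all $b'\ge b$.

Suppose $b_*>c$. By compactness, $P-p_{b_*}(u)$ has maximum zero. On the horizons in $X_\pm$, however, $P\le\kappa_\pm^2<p_{b_*}(\pm\infty)$. This contradicts (\ref{dich}). Hence $b_*=c$, and from now on $p=p_c$ and $Z=P-p(u)\le0$.

\paragraph{Proof of (i).}
On $X_\pm$, the estimate says that $|dV|_{\hat q}\le\omega(V)$, where $\omega=c(1+\mu x^3)/|x|$ is the model value of $|dV|_{\hat q}$, written as a function of $V$. Put $W=\hat\nabla V/\omega(V)$. Then $|W|_{\hat q}\le1$ and
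\[
\widehat{\dv}\,W=\frac{3V}\omega-\frac{\omega'}{\omega^2}|dV|^2_{\hat q}.
\]
This is nonnegative if $\omega'\le0$. Otherwise it is at least $3V/\omega-\omega'$, which by the model formulas equals $2\sqrt F\ge0$. The field $W$ points into $X$ on every horizon, and is the unit normal on $\Hor_\pm$. The divergence theorem on $D$ gives (i).

\paragraph{Proof of (ii).}
Suppose first that $Z\equiv0$. Then $u$ has no critical points, and equality holds in (\ref{kato}). With $\nu=\nabla u/|\nabla u|$, this gives $E(\nu)=-up'\nu$, and $E=\frac12up'\bar q$ on the level sets of $u$. The Hessian of $u$ on these level sets is therefore $u(p-\frac14up')\bar q$. It follows that
\[
\bar q=\frac{du^2}{1+u^2p}+\varphi(u)^2\,\bar q|_\Sigma,\qquad \frac{\varphi'}\varphi=\frac{u(p-\frac14up')}{1+u^2p},\qquad\varphi(0)=1,
\]
exactly as in the model. The Gauss equation shows that $\bar q|_\Sigma$ has curvature $-p(0)=-c^2$. So the solution is gauge equivalent to (\ref{model}).

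Otherwise $Z<0$ in the interior. We treat $\Hor_+$; the other side is the same with $u$ replaced by $-u$. By (\ref{einstein}), $d|dV|_{\hat q}^2=2V(\widehat{\Ric}+3\hat q)(\hat\nabla V)$. On the horizon, the Gauss equation gives $\widehat{\Ric}(\nu,\nu)+3=-K$ for the unit normal $\nu$. Hence $|dV|^2_{\hat q}=\kappa_+^2-KV^2+O(V^3)$. Subtracting the same expansion for the model,
\begin{equation}\label{near}
Z=-(K+\rho_+^{-2})V^2+O(V^3).
\end{equation}

Near $u=\infty$, $p$ is a smooth function of $u^{-2}$. Thus $p'=O(u^{-3})$ and $e=u^{-1}(u^3p')'=O(u^{-4})$. Let $\mathcal L$ be the operator in (\ref{Z}) with $e$ replaced by $-|e|$, so that $\mathcal LZ\ge0$. We have
\[
\Delta u^{-j}=j(j-2)Pu^{-j}+j(j+1)u^{-j-2}.
\]
Therefore $\beta=u^{-2}+u^{-3}$ satisfies $\mathcal L\beta=3Pu^{-3}+O(u^{-4})$, which is positive on a collar $u\ge u_1$ of $\Hor_+$. For small $\delta>0$, the function $Z+\delta\beta$ is negative on $u=u_1$ and vanishes on $\Hor_+$. It cannot have a positive interior maximum, because $\mathcal L(Z+\delta\beta)>0$. So $Z\le-\delta V^2$ on the collar, and (\ref{near}) gives $K>-\rho_+^{-2}$. \qed

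\section{Appendix: The mass bounds the horizon area}\label{appC}
We prove Lemma \ref{pen}. All areas, volumes and curvatures refer to $\hat q$ unless stated otherwise. Define
\[
\mathcal M(a,\eta)=\sqrt a\left[\left(1-\tfrac14\eta^2\right)a-d\right].
\]
Up to a constant factor, this is the Hawking mass of a surface of genus $\gen$, area $a$ and constant mean curvature $\eta$.

Let $\Gamma_*\subset X_\pm$ be a graph over $\Sigma$ in the coordinates (\ref{exp}). Suppose that its mean curvature towards $\Sigma$ is everywhere greater than $\eta_*>0$. We first show that
\begin{equation}\label{band}
\mathcal M(|\Gamma_*|,\eta_*)\ge\mathcal M(A,0).
\end{equation}

\paragraph{Minimizing regions.}
Let $Y$ be the compact region between the horizons and $\Gamma_*$. Attach a collar to $Y$ along each boundary component. We consider sets $G$ of finite perimeter which contain the collars behind the horizons and avoid the collar beyond $\Gamma_*$. For $0<\eta\le\eta_*$ we minimize
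\[
J_\eta(G)=|\partial G|-\eta\vol(G\cap Y).
\]
A minimizer exists by compactness and lower semicontinuity. The equidistant surfaces near the horizons have mean curvature less than $\eta$, and those near $\Gamma_*$ have mean curvature greater than $\eta$. Applying the divergence theorem to their unit normals shows that a minimizer contains a neighbourhood of the horizons and avoids one of $\Gamma_*$.

We use two standard regularity facts for such minimizers in dimension three \cite{Maggi}. Their boundaries are smooth embedded surfaces of mean curvature $\eta$. And if minimizers converge in volume to a minimizer, their boundaries converge as $C^1$ graphs.

Fix a minimizer $G_\eta$ for each $\eta$. For $\eta<\eta'$, submodularity of the perimeter gives
\begin{multline*}
J_\eta(G_\eta\cap G_{\eta'})+J_{\eta'}(G_\eta\cup G_{\eta'})\\
\le J_\eta(G_\eta)+J_{\eta'}(G_{\eta'})-(\eta'-\eta)\vol(G_\eta\setminus G_{\eta'}).
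\end{multline*}
Hence $G_\eta\subset G_{\eta'}$. Let $D_\eta$ be the component of $G_\eta$ containing $\Hor$. Write $\Gamma_\eta$ for its boundary, and set $a(\eta)=|\Gamma_\eta|$ and $v(\eta)=\vol(D_\eta\cap Y)$.

The complement of $G_\eta$ is connected, since filling in a component that does not reach $\Gamma_*$ would lower $J_\eta$. The complement of $D_\eta$ is then connected too, so $\Gamma_\eta$ encloses $\Hor$. By Lemma \ref{top} and the hypothesis of Lemma \ref{pen}, $\Gamma_\eta$ is connected and
\[
2\pi\chi(\Gamma_\eta)\le-d,\qquad a(\eta)\ge A .
\]
For a domain $D'\supset D_\eta$ that avoids the collar beyond $\Gamma_*$, compare $G_\eta$ with $D'\cup(G_\eta\setminus D_\eta)$. The second set has at least the same volume, so $|\partial D'|\ge a(\eta)$. Thus $a$ is nondecreasing, and $a\le|\Gamma_*|$.

\paragraph{Second variation.}
Let $\mathrm{II}$ be the second fundamental form of $\Gamma_\eta$, and put $b=3(1-\eta^2/4)$. The second variation of $J_\eta$ under parallel displacement of $\Gamma_\eta$ is
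\[
Q=-\int_{\Gamma_\eta}\left(|\mathrm{II}|^2+\widehat{\Ric}(\nu,\nu)\right)\ge0 .
\]
By the Gauss equation, the integrand equals $\frac12(-6-2K+\eta^2+|\mathrm{II}|^2)$, which is at least $-b-K$. Therefore
\begin{equation}\label{stab}
0\le Q\le ba-d .
\end{equation}

The monotone functions $v$ and $\vol(G_\eta\cap Y)$ are differentiable almost everywhere. Fix such a value $\eta<\eta_*$. For $\eta'$ in a small interval around $\eta$, the boundary $\partial G_{\eta'}$ is a small graph over $\partial G_\eta$. We may then replace $D_{\eta'}$ by any $D_{\eta''}$ from this interval, or by a domain parallel to $D_\eta$, without touching the other components.

Consequently $j(\eta')=J_{\eta'}(D_{\eta'})$ equals $\min_{\eta''}J_{\eta'}(D_{\eta''})$ on the interval. It is concave, and $j'=-v$ almost everywhere. Since $a=j+\eta v$, at our value of $\eta$ we obtain
\[
a'=\eta v',\qquad j(\eta+\delta)=j-v\delta-\tfrac12v'\delta^2+o(\delta^2).
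\]
Comparison with the parallel domain at distance $\theta\delta$, for any real $\theta$, gives
\[
j(\eta+\delta)\le j-v\delta+\left(\tfrac12Q\theta^2-a\theta\right)\delta^2+O(|\delta|^3).
\]
So $v'\ge2a\theta-Q\theta^2$ for all $\theta$. It follows that $Q>0$ and $v'\ge a^2/Q$. By (\ref{stab}),
\[
\frac d{d\eta}\mathcal M(a(\eta),\eta)=\frac{ba-d}{2\sqrt a}\,a'-\frac\eta2a^{3/2}\ge0\qquad\text{almost everywhere}.
\]

It remains to account for the jumps and the singular part of $a$. By (\ref{stab}), $\mathcal M(\,\cdot\,,\eta)$ is nondecreasing on $[a(\eta),\infty)$. Also $\partial_\eta\mathcal M$ is bounded for $a\le|\Gamma_*|$ and $\eta\le\eta_*$. Hence $\mathcal M(a(\eta),\eta)+C\eta$ is nondecreasing for some constant $C$. The increment of a nondecreasing function is at least the integral of its derivative, so $\mathcal M(a(\eta),\eta)$ is itself nondecreasing. Since $a(0^+)\ge A\ge d/3$, we conclude that
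\[
\mathcal M(|\Gamma_*|,\eta_*)\ge\mathcal M(a(\eta_*),\eta_*)\ge\mathcal M(a(0^+),0)\ge\mathcal M(A,0).
\]
This is (\ref{band}).

\paragraph{The limit at the pole.}
Here $K_0\in\{0,-1\}$ and $-K_0|\Sigma|_0=d$. By (\ref{mass}), the equation
\[
\Delta_{\gamma_0}\psi+2K_0\psi=\tfrac32\tr\gamma_3-2m
\]
has a right side of mean zero, and so it has a solution of mean zero. Take $\Gamma_*$ to be the graph $s=\epsilon+\epsilon^2\psi$, where $\epsilon$ is small and has the sign of the side $X_\pm$.

In the metric $ds^2+\gamma_s$, let $\tilde\nu$ be the unit normal of the graph with $\tilde\nu(s)>0$, and let $\tilde H$ be the corresponding mean curvature. By (\ref{exp}), $\tilde\nu(s)=1+O(\epsilon^4)$ and
\[
\tilde H=-K_0(\epsilon+\epsilon^2\psi)+\tfrac32\epsilon^2\tr\gamma_3-\epsilon^2\Delta_{\gamma_0}\psi+O(|\epsilon|^3).
\]
For either sign of $\epsilon$, the mean curvature in $\hat q$ towards $\Sigma$ is $H=2\tilde\nu(s)-s\tilde H$. Therefore
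\[
H=2+K_0\epsilon^2-2m\epsilon^3+O(\epsilon^4),\qquad |\Gamma_*|=\epsilon^{-2}|\Sigma|_0\left(1+O(\epsilon^2)\right),
\]
where the area expansion uses that $\psi$ has mean zero. We may thus take $\eta_*=2+K_0\epsilon^2-2m\epsilon^3-C\epsilon^4$ with $C$ large. Then
\[
\mathcal M(|\Gamma_*|,\eta_*)=2m\,|\Sigma|_0^{3/2}\,\frac\epsilon{|\epsilon|}+O(|\epsilon|).
\]
Letting $\epsilon\to0$ in (\ref{band}) proves Lemma \ref{pen}. \qed

\begin{thebibliography}{99}
\bibitem{JP} R. Jackiw and S.-Y. Pi, Fake conformal symmetry in conformal cosmological models, Phys. Rev. D 91 (2015) 067501.
\bibitem{Gover} A. R. Gover, Almost Einstein and Poincar\'e--Einstein manifolds in Riemannian signature, J. Geom. Phys. 60 (2010) 182.
\bibitem{Alm} M. Almatwi, Local scale symmetry and black holes, arXiv:2610.26208.
\bibitem{Rie} R. J. Riegert, Birkhoff's theorem in conformal gravity, Phys. Rev. Lett. 53 (1984) 315.
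\bibitem{MK} P. D. Mannheim and D. Kazanas, Exact vacuum solution to conformal Weyl gravity and galactic rotation curves, Astrophys. J. 342 (1989) 635.
\bibitem{Klemm} D. Klemm, Topological black holes in Weyl conformal gravity, arXiv:gr-qc/9808051.
\bibitem{BV} Y. Brihaye and Y. Verbin, Spherical structures in conformal gravity and its scalar-tensor extension, arXiv:0907.1951.
\bibitem{Horne} K. Horne, Conformal gravity rotation curves with a conformal Higgs halo, Mon. Not. R. Astron. Soc. 458 (2016) 4122.
\bibitem{HL} M. P. Hobson and A. N. Lasenby, Conformal gravity does not predict flat galaxy rotation curves, Phys. Rev. D 104 (2021) 064014.
\bibitem{Reiris} M. Reiris, A classification theorem for static vacuum black holes, Parts I and II, Pure Appl. Math. Q. 14 (2018); Part I is arXiv:1806.00818.
\bibitem{CS} P. T. Chru\'sciel and W. Simon, Towards the classification of static vacuum spacetimes with negative cosmological constant, J. Math. Phys. 42 (2001) 1779.
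\bibitem{LN} D. A. Lee and A. Neves, The Penrose inequality for asymptotically locally hyperbolic spaces with nonpositive mass, Commun. Math. Phys. 339 (2015) 327.
\bibitem{Bor} S. Borghini, Static black hole uniqueness for nonpositive masses, arXiv:2008.09578.
\bibitem{HW} B. Harvie and Y.-K. Wang, On the geometry and uniqueness of asymptotically locally hyperbolic static vacuum black holes, arXiv:2509.18026.
\bibitem{ACD} M. T. Anderson, P. T. Chru\'sciel and E. Delay, Non-trivial, static, geodesically complete, vacuum space-times with a negative cosmological constant, JHEP 10 (2002) 063.
\bibitem{HiW} A. Hickling and T. Wiseman, Vacuum energy is non-positive for $(2+1)$-dimensional holographic CFTs, arXiv:1508.04460.
\bibitem{OAI} OpenAI, The nonmaximal anti-de Sitter Penrose inequality and original-data rigidity, preprint (2026), github.com/openai/math.
\bibitem{Bray} H. L. Bray, The Penrose inequality in general relativity and volume comparison theorems involving scalar curvature, thesis, Stanford (1997), arXiv:0902.3241.
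\bibitem{Amb} L. Ambrozio, On perturbations of the Schwarzschild anti-de Sitter spaces of positive mass, Commun. Math. Phys. 337 (2015) 767.
\bibitem{Gromov} M. Gromov, Four lectures on scalar curvature, arXiv:1908.10612.
\bibitem{Pen} R. Penrose, Zero rest-mass fields including gravitation: asymptotic behaviour, Proc. R. Soc. Lond. A 284 (1965) 159.
\bibitem{GL} C. R. Graham and J. M. Lee, Einstein metrics with prescribed conformal infinity on the ball, Adv. Math. 87 (1991) 186.
\bibitem{Obata} M. Obata, Certain conditions for a Riemannian manifold to be isometric with a sphere, J. Math. Soc. Japan 14 (1962) 333.
\bibitem{CH} P. T. Chru\'sciel and M. Herzlich, The mass of asymptotically hyperbolic Riemannian manifolds, Pacific J. Math. 212 (2003) 231.
\bibitem{GSWW} G. J. Galloway, K. Schleich, D. M. Witt and E. Woolgar, Topological censorship and higher genus black holes, Phys. Rev. D 60 (1999) 104039.
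\bibitem{Maggi} F. Maggi, Sets of Finite Perimeter and Geometric Variational Problems, Cambridge University Press (2012), Part III.
\end{thebibliography}

\end{document}
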